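\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\meet}{\wedge}

\begin{document}

\title[Recognising universal central extensions]{A direct proof of the recognition theorem\\ for universal central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Casas and Van der Linden showed that, in a semi-abelian category with enough projectives which satisfies their condition (UCE), an extension which is central relative to a Birkhoff subcategory containing the abelian objects is universal precisely when the first two homology objects of its domain vanish. We give a short proof of this theorem from the elementary properties of semi-abelian categories. It rests on a single coequaliser, and needs neither the centralisation functor nor the existence theorem for universal central extensions. The latter follows from the same construction in a few lines.
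\end{abstract}

\maketitle

\section*{Introduction}
The purpose of this note is to simplify the proof of the main result of Casas and Van der Linden's relative theory of universal central extensions~\cite[Theorem~4.4]{CVdL}. The setting is a semi-abelian category $\A$ with enough projectives, together with a Birkhoff subcategory $\B$ which contains the abelian objects and has reflector~$\bb$. One assumes condition (UCE), which concerns composites of central extensions. The result then says that a $\bb$-central extension $u\colon U\to A$ is universal if and only if $\HH_1(U,\bb)=\HH_2(U,\bb)=0$. For groups it goes back to Kervaire~\cite{Kervaire} and Milnor~\cite{Milnor}.

The only proof we know in this generality is that of~\cite{CVdL}, which is retained in the journal version~\cite{CVdL2}. It begins by constructing universal central extensions. As in the case of abelianisation, treated by Gran and Van der Linden~\cite{Gran-VdL}, one centralises a projective presentation, passes to a commutator subobject, and uses the theory of Baer invariants~\cite{EverVdL} to see that this subobject is perfect. (For abelianisation, Gray and Van der Linden~\cite{Gray-VdL} obtain perfectness by means of ternary commutators.) Universality is then translated into splitting and projectivity properties, using results of Janelidze and Kelly~\cite{Janelidze-Kelly}, and a theorem of Bourn and Gran~\cite{Bourn-Gran} brings condition (UCE) into play.

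We bypass this development. Write $VX$ for the kernel of the unit $X\to\bb(X)$. Given an extension $X\to Y$, apply $V$ to its kernel pair and take the coequaliser. This yields an extension $q\colon Q\to VY$, and the point is that $q$ is \emph{always} central with respect to abelianisation, whatever the extension and whatever $\B$ (Proposition~\ref{Proposition-Central}). Applied to a universal central extension $u\colon U\to A$, the construction returns $u$ itself. Applied to a projective presentation of $U$, it returns an extension of $U$ with kernel $\HH_2(U,\bb)$. So condition (UCE) applies to these two at once, and the theorem follows. We never need to know that central extensions are reflective, pullback-stable or closed under subobjects, that the Hopf formula is independent of the presentation, or that $Q$ is perfect. Only the textbook facts listed in~\ref{Subsection-Semi-Abelian} are used without proof.

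Several ingredients are known. For a projective presentation, $Q$ is one of Fr\"ohlich's Baer invariants~\cite{Froehlich, EverVdL}, and equation~\eqref{Homotopy} below is the observation underlying its invariance. That one may work with the kernel pair of a presentation without centralising it is explained by Afsa and Van der Linden~\cite{Afsa-VdL}, who trace the idea to Bourn and Rodelo~\cite{Bourn-Rodelo}. Lemma~\ref{Lemma-Criterion} is a known criterion; see~\cite[Theorem~5.2]{Janelidze-Kelly} and~\cite[Theorem~2.1]{Bourn-Gran}. Lemma~\ref{Lemma-Diagonal} is a variant of the characterisations of abelian objects and central extensions by normality of a diagonal, \cite{Bourn} and~\cite[Proposition~3.1]{Bourn-Gran}. The arguments by which universality yields perfectness and a section are the classical ones of~\cite{Milnor}, also used in~\cite{CVdL}. Our contribution is Proposition~\ref{Proposition-Central}, which extends~\cite[Proposition~2.18]{CVdL} from central extensions with a perfect domain to arbitrary extensions, and the shortcut it provides.

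Section~\ref{Section-Definitions} contains the definitions and the centrality criterion. In Section~\ref{Section-Coequaliser} we study the extension $q$, and in Section~\ref{Section-Recognition} we prove the theorem. Section~\ref{Section-Final} recovers the existence theorem of~\cite{CVdL} and comments on the hypotheses.

\section{Basic definitions}\label{Section-Definitions}

\subsection{Semi-abelian categories}\label{Subsection-Semi-Abelian}
Throughout, $\A$ is a \defn{semi-abelian} category: pointed, Barr exact and protomodular, with binary coproducts~\cite{JMT}. Thus $\A$ has finite limits, finite colimits and image factorisations, and its regular epimorphisms are stable under pullbacks and finite products. We use the following standard facts, for which we refer to~\cite{Borceux-Bourn}.
\begin{enumerate}
\item[(S1)] A regular epimorphism is the cokernel of its kernel, and a morphism with zero kernel is a monomorphism.
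\item[(S2)] If a morphism of short exact sequences is an isomorphism on the kernels, then its right hand square is a pullback.
\item[(S3)] The kernel and a section of a split epimorphism do not both factor through a proper subobject of its domain; in particular they are jointly epic. An instance is the pair $\langle 1,0\rangle\colon X\to X\times Y$, $\langle 0,1\rangle\colon Y\to X\times Y$.
\item[(S4)] The image of a normal subobject (a kernel) along a regular epimorphism is normal.
\item[(S5)] An object $D$ is abelian if and only if there is a morphism $m\colon D\times D\to D$ with $m\langle 1,0\rangle=1_D=m\langle 0,1\rangle$. The abelian objects form a Birkhoff subcategory $\Ab(\A)$, in the sense recalled next.
\end{enumerate}

\subsection{Birkhoff subcategories}\label{Subsection-Birkhoff}
We fix a \defn{Birkhoff subcategory} $\B$ of $\A$, that is, a full reflective subcategory which is closed under subobjects and regular quotients. The units $\eta_X\colon X\to\bb(X)$ are regular epimorphisms, and we put
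\[
VX=\Ker(\eta_X).
\]
This is the object $[X,X]_{\bb}$ of~\cite{CVdL}. Any morphism $f\colon X\to Y$ restricts to a morphism $Vf\colon VX\to VY$, and if $Y$ lies in $\B$ then $f$ vanishes on $VX$. We call $X$ \defn{$\bb$-perfect} when $\bb(X)=0$ or, equivalently, $VX=X$.

The functor $V$ preserves regular epimorphisms. Indeed, if $f$ is one, then the image $N\leq VY$ of $VX$ is normal in $Y$ by (S4). The object $Y/N$ is a regular quotient of $\bb(X)$, so it lies in $\B$, whence $VY\leq N$.

For the subcategory $\Ab(\A)$ we write $\ab$ instead of $\bb$ and $X'$ instead of $VX$. If $\Ab(\A)\subset\B$, then $VX\leq X'$ for every $X$.

\subsection{Central extensions}
An \defn{extension} is a regular epimorphism $f\colon X\to Y$. Following~\cite{Janelidze-Kelly}, it is \defn{$\bb$-trivial} when the naturality square $\eta_Y f=\bb(f)\eta_X$ is a pullback, and \defn{$\bb$-central} when its pullback along some extension of $Y$ is $\bb$-trivial. A $\bb$-central extension $u\colon U\to A$ is \defn{universal} when for each $\bb$-central extension $f\colon X\to A$ there is exactly one $\overline{x}\colon U\to X$ with $f\overline{x}=u$.

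\begin{lemma}\label{Lemma-Criterion}
For an extension $f\colon X\to Y$ with kernel pair $(E,f_0,f_1)$, the following are equivalent:
\begin{enumerate}
\item $f$ is $\bb$-central;
\item any two morphisms $x$, $y\colon Z\to X$ with $fx=fy$ agree on $VZ$;
\item $Vf_0=Vf_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
$1\Rightarrow 2$. Let $g\colon C\to Y$ be an extension for which the projection $P=C\times_Y X\to C$ is $\bb$-trivial. Then this projection and $\eta_P$ are jointly monic. Pulling back $g$ along $fx=fy$ gives an extension $e\colon W\to Z$ and a morphism $c\colon W\to C$ with $gc=fxe=fye$. The morphisms $\langle c,xe\rangle$, $\langle c,ye\rangle\colon W\to P$ have the same projection to $C$, and their composites with $\eta_P$ vanish on $VW$. So they agree on $VW$. Since $Ve$ is epic, $x$ and $y$ agree on $VZ$.

$2\Rightarrow 3$. Take $x=f_0$ and $y=f_1$.

$3\Rightarrow 1$. The morphisms $Vf_0$ and $Vf_1$ are jointly monic and equal, so the split epimorphism $Vf_0$ is invertible. By (S2), $f_0$ is $\bb$-trivial, and $f_0$ is the pullback of $f$ along $f$.
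\end{proof}

\subsection{Homology}\label{Subsection-Homology}
Let $g\colon X\to Y$ be an extension with kernel $K$ and kernel pair $(E,g_0,g_1)$. The \defn{commutator} $[K,X]_{\bb}$ is the image of $\Ker(Vg_0)$ along the split epimorphism $Vg_1\colon VE\to VX$. By (S4) it is normal in $VX$. When $g$ is a \defn{projective presentation}, which means that $X$ is projective with respect to extensions, the \defn{homology objects} of $Y$ are defined, as in~\cite[Definition~2.9]{CVdL}, by
\[
\HH_1(Y,\bb)=\bb(Y)
\qquad\text{and}\qquad
\HH_2(Y,\bb)=\frac{K\meet VX}{[K,X]_{\bb}}.
\]
Our arguments apply to whichever presentation is chosen.

\section{The coequaliser construction}\label{Section-Coequaliser}
In this section $\B$ is an arbitrary Birkhoff subcategory, and no projectives are needed.

\subsection{The extension $q$}\label{Subsection-q}
For an extension $g\colon X\to Y$ with kernel $K$ and kernel pair $(E,g_0,g_1)$, let $\pi$ be the coequaliser of $Vg_0$ and $Vg_1$, and let $q$ be the extension determined by $q\pi=Vg$:
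\[
\xymatrix@C=3.5em{VE \ar@<.5ex>[r]^-{Vg_0} \ar@<-.5ex>[r]_-{Vg_1} & VX \ar[r]^-{\pi} & Q \ar[r]^-{q} & VY.}
\]
If $x$, $y\colon Z\to X$ satisfy $gx=gy$, then $\langle x,y\rangle$ factors through $E$, so that
\begin{equation}\label{Homotopy}
\pi\circ Vx=\pi\circ Vy.
\end{equation}

\begin{lemma}\label{Lemma-Kernel}
We have $Q=VX/[K,X]_{\bb}$ and $\Ker(q)=(K\meet VX)/[K,X]_{\bb}$.
\end{lemma}
\begin{proof}
The morphisms $Vg_0$ and $Vg_1$ have a common section. By (S3), a morphism out of $VX$ coequalises them if and only if it does so on $\Ker(Vg_0)$, that is, if and only if it vanishes on $[K,X]_{\bb}$. This is the first claim. Pulling back $\pi$ along the kernel of $q$ gives a regular epimorphism $K\meet VX\to\Ker(q)$ with kernel $[K,X]_{\bb}$, and the second claim follows by (S1).
\end{proof}

\begin{lemma}\label{Lemma-Diagonal}
Let $M$ be the kernel pair of a morphism $h\colon S\to T$, and $\delta\colon M\to D$ the cokernel of the diagonal $S\to M$. Then $D$ is abelian.
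\end{lemma}
\begin{proof}
Let $k\colon L\to S$ be the kernel of $h$. The morphism $k\times k$ factors through $M$; composing with $\delta$ we obtain $\varphi\colon L\times L\to D$. Put $e_0=\varphi\langle 1,0\rangle$ and $e_1=\varphi\langle 0,1\rangle$.

The second projection of $M$ has kernel $\langle k,0\rangle$ and is split by the diagonal. Both factor through the preimage under $\delta$ of the image of $e_0$, which by (S3) is therefore all of $M$. So $e_0$ is a regular epimorphism, and by symmetry so is $e_1$.

Now $\varphi$ vanishes on both factors of $\Ker(e_0)\times\Ker(e_1)=\Ker(e_0\times e_1)$, hence on the product by (S3). By (S1), $\varphi=m(e_0\times e_1)$ for some $m\colon D\times D\to D$. Then $m\langle 1,0\rangle e_0=e_0$ and $m\langle 0,1\rangle e_1=e_1$, so that (S5) applies.
\end{proof}

\begin{proposition}\label{Proposition-Central}
For every extension $g\colon X\to Y$, the extension $q\colon Q\to VY$ is both $\ab$-central and $\bb$-central.
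\end{proposition}
\begin{proof}
Let $M$ be the kernel pair of $Vg$, so that $VE\leq M\leq E$ as subobjects of $X\times X$. The diagonal $VX\to M$ is a restriction of the diagonal $X\to E$, so it factors through $VE=\Ker(\eta_E)$. By Lemma~\ref{Lemma-Diagonal}, the restriction of $\eta_E$ to $M$ then factors through an abelian object, and hence vanishes on $M'$. In other words,
\[
M'\leq VE.
\]
Consequently, $\pi$ coequalises the two projections $M'\to VX$.

Let $N$ be the kernel pair of $q$. Its preimage under $\pi\times\pi$ is $M$, so $\pi\times\pi$ restricts to a regular epimorphism $M\to N$ and, by~\ref{Subsection-Birkhoff}, to a regular epimorphism $M'\to N'$. Thus the two projections of $N$ agree on $N'$, and $q$ is $\ab$-central by Lemma~\ref{Lemma-Criterion}. Since also $VM\leq VE$, the same argument shows that $q$ is $\bb$-central.
\end{proof}

\section{The recognition theorem}\label{Section-Recognition}

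\begin{definition}\cite[Definition~4.1]{CVdL}
The category $\A$ satisfies \defn{condition (UCE)} when a composite $C\to B\to A$ of two $\ab$-central extensions is $\ab$-central whenever the middle object $B$ is $\ab$-perfect.
\end{definition}

\begin{theorem}\label{Theorem-Recognition}
Suppose that the semi-abelian category $\A$ has enough projectives and satisfies condition {\rm (UCE)}, and that the Birkhoff subcategory $\B$ contains $\Ab(\A)$. Then for any $\bb$-central extension $u\colon U\to A$,
\[
\text{$u$ is universal}\qquad\Longleftrightarrow\qquad \HH_1(U,\bb)=\HH_2(U,\bb)=0.
\]
\end{theorem}
\begin{proof}
Apply~\ref{Subsection-q} to a projective presentation $p\colon F\to U$ with kernel pair $(E,p_0,p_1)$, to obtain $\pi\colon VF\to Q$ and $q\colon Q\to VU$. By Lemma~\ref{Lemma-Kernel} and (S1), the right hand condition says that $VU=U$ and $q$ is invertible.

$\Leftarrow$ Here $Vp\colon VF\to U$ is the coequaliser of $Vp_0$ and $Vp_1$. Given a $\bb$-central extension $f\colon X\to A$, choose $x\colon F\to X$ with $fx=up$. Then $fxp_0=fxp_1$, so $xp_0$ and $xp_1$ agree on $VE$ by Lemma~\ref{Lemma-Criterion}. Hence the restriction of $x$ to $VF$ is $\overline{x}\circ Vp$ for some $\overline{x}\colon U\to X$, and $f\overline{x}=u$ because $Vp$ is epic. Since $VU=U$, Lemma~\ref{Lemma-Criterion} also shows that $\overline{x}$ is unique.

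$\Rightarrow$ The projection $A\times\bb(U)\to A$ satisfies condition 2 of Lemma~\ref{Lemma-Criterion}, so it is $\bb$-central. Universality of $u$ forces $\langle u,\eta_U\rangle=\langle u,0\rangle$. Thus $VU=U$, and then also $VA=A$.

As $Vu_0=Vu_1$ for the kernel pair projections of $u$, construction~\ref{Subsection-q} applied to $u$ returns $Vu=u$. So by Proposition~\ref{Proposition-Central}, both $u\colon U\to A$ and $q\colon Q\to U$ are $\ab$-central. We have $VZ\leq Z'$ for all $Z$, because $\Ab(\A)\subset\B$. Hence $U$ is $\ab$-perfect, so $uq$ is $\ab$-central by (UCE), and therefore $\bb$-central by Lemma~\ref{Lemma-Criterion}. Universality of $u$ now gives $s\colon U\to Q$ with $uqs=u$, and its uniqueness part gives $qs=1_U$.

Finally, choose $t\colon F\to VF$ with $\pi t=sp$. Viewed as an endomorphism of $F$, it satisfies $pt=q\pi t=qsp=p$. By~\eqref{Homotopy},
\[
\pi=\pi\circ Vt=s\circ Vp=sq\pi,
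\]
where the middle equality is the restriction of $\pi t=sp$ to $VF$. So $sq=1_Q$, and $q$ is invertible.
\end{proof}

\section{Final remarks}\label{Section-Final}

\subsection{Existence of universal central extensions}
The existence theorem \cite[Theorem~2.15]{CVdL} played no role above, but the same tools prove it.

\begin{theorem}\label{Theorem-Existence}
Let $\B$ be any Birkhoff subcategory of a semi-abelian category $\A$ with enough projectives. The objects which have a universal $\bb$-central extension are precisely the $\bb$-perfect ones. If $A$ is $\bb$-perfect and $p\colon F\to A$ is a projective presentation with kernel $R$, then $q\colon VF/[R,F]_{\bb}\to A$ is such an extension, and its kernel is $\HH_2(A,\bb)$.
\end{theorem}
\begin{proof}
Necessity is the first paragraph of the implication $\Rightarrow$ above, which uses neither (UCE) nor $\Ab(\A)\subset\B$. Suppose that $VA=A$. Then $q\colon Q\to A$ is $\bb$-central by Proposition~\ref{Proposition-Central}, with the stated domain and kernel by Lemma~\ref{Lemma-Kernel}. Given a $\bb$-central extension $f\colon X\to A$, choose $x\colon F\to X$ with $fx=p$. By Lemma~\ref{Lemma-Criterion}, its restriction to $VF$ factors through $\pi$, which gives a morphism $Q\to X$ over $A$.

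By the same lemma, this morphism is unique provided that $VQ=Q$. Lift $p$ along $Vp\colon VF\to A$ to a morphism $t\colon F\to VF$, so that $pt=p$. By~\eqref{Homotopy}, the regular epimorphism $\pi$ is the restriction of $\pi t\colon F\to Q$ to $VF$. Hence it factors through $VQ$, and $VQ=Q$.
\end{proof}

\subsection{The hypotheses}
Condition (UCE) and the inclusion $\Ab(\A)\subset\B$ enter the proof of Theorem~\ref{Theorem-Recognition} at one point only, to show that $uq$ is $\bb$-central. For counterexamples concerning these two hypotheses, see~\cite[Subsection~5.7]{CVdL}. The implication $\Leftarrow$ needs neither. Its proof also works with any morphism out of $U$ in place of $u$. So if $\HH_1(U,\bb)=\HH_2(U,\bb)=0$, then $U$ is projective with respect to all $\bb$-central extensions. Together with Theorem~\ref{Theorem-Recognition} and Lemma~\ref{Lemma-Criterion}, this recovers the characterisation of universality in~\cite[Proposition~4.3]{CVdL}.

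\begin{thebibliography}{99}

\bibitem{Afsa-VdL}
F.~Afsa and T.~Van~der Linden, \emph{Higher \v{C}ech derived functors via Galois theory}, preprint arXiv:2610.32507, 2026.

\bibitem{Borceux-Bourn}
F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Math. Appl., vol.~566, Kluwer Acad. Publ., 2004.

\bibitem{Bourn}
D.~Bourn, \emph{Normal subobjects and abelian objects in protomodular categories}, J.~Algebra \textbf{228} (2000), 143--164.

\bibitem{Bourn-Gran}
D.~Bourn and M.~Gran, \emph{Central extensions in semi-abelian categories}, J.~Pure Appl. Algebra \textbf{175} (2002), 31--44.

\bibitem{Bourn-Rodelo}
D.~Bourn and D.~Rodelo, \emph{Comprehensive factorization and $I$-central extensions}, J.~Pure Appl. Algebra \textbf{216} (2012), 598--617.

\bibitem{CVdL}
J.~M. Casas and T.~Van~der Linden, \emph{A relative theory of universal central extensions}, preprint arXiv:0908.3762.

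\bibitem{CVdL2}
J.~M. Casas and T.~Van~der Linden, \emph{Universal central extensions in semi-abelian categories}, Appl. Categ. Structures \textbf{22} (2014), no.~1, 253--268.

\bibitem{EverVdL}
T.~Everaert and T.~Van~der Linden, \emph{Baer invariants in semi-abelian categories~I: General theory}, Theory Appl. Categ. \textbf{12} (2004), no.~1, 1--33.

\bibitem{Froehlich}
A.~Fr\"ohlich, \emph{Baer-invariants of algebras}, Trans. Amer. Math. Soc. \textbf{109} (1963), 221--244.

\bibitem{Gran-VdL}
M.~Gran and T.~Van~der Linden, \emph{On the second cohomology group in semi-abelian categories}, J.~Pure Appl. Algebra \textbf{212} (2008), 636--651.

\bibitem{Gray-VdL}
J.~R.~A. Gray and T.~Van~der Linden, \emph{Peri-abelian categories and the universal central extension condition}, J.~Pure Appl. Algebra \textbf{219} (2015), 2506--2520.

\bibitem{Janelidze-Kelly}
G.~Janelidze and G.~M. Kelly, \emph{Galois theory and a general notion of central extension}, J.~Pure Appl. Algebra \textbf{97} (1994), 135--161.

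\bibitem{JMT}
G.~Janelidze, L.~M\'arki, and W.~Tholen, \emph{Semi-abelian categories}, J.~Pure Appl. Algebra \textbf{168} (2002), 367--386.

\bibitem{Kervaire}
M.~A. Kervaire, \emph{Multiplicateurs de Schur et $K$-th\'eorie}, Essays on topology and related topics, Springer, 1970, pp.~212--225.

\bibitem{Milnor}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud., vol.~72, Princeton Univ. Press, 1971.

\end{thebibliography}

\end{document}
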